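\documentclass[reqno, a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title[Knot traces of trisection genus at most 2]{A short classification of knot traces \\ of trisection genus at most 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R65}
\keywords{4-manifold, knot trace, trisection}

\begin{document}
\begin{abstract}
We give a short proof of Takahashi's classification of the knot traces of trisection genus at most 2.
The required trisections come from three link diagrams with at most two crossings each.
All other traces are excluded by one inequality and a comparison of two adjacent correction terms.
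\end{abstract}
\maketitle

\section{Introduction}

The trisections of Gay and Kirby~\cite{GK16} assign to a smooth $4$-manifold $X$ a measure of complexity, its trisection genus $g(X)$, and one would like to list the manifolds for which it is small.
For closed manifolds, this has been done up to genus $2$ in \cite{GK16} and \cite{MZ17}.
For manifolds with boundary, there are answers within special classes, such as certain Stein fillings~\cite{AT26} and knot traces~\cite{Tak26}.
Here the trace $X_m(K)$ of a knot $K\subset S^3$ is the union of $D^4$ and an $m$-framed $2$-handle along $K$, and its boundary is the surgered manifold $S^3_m(K)$.

The purpose of this paper is to simplify the proof of the following theorem of Takahashi.
We write $U$ for the unknot, $T_{2,3}$ for the right-handed trefoil, and $-K$ for the mirror image of $K$.

\begin{theorem}[{\cite[Theorem~1.1]{Tak26}}]\label{thm:main}
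For every knot $K\subset S^3$ and every $m\in\ZZ$, the following hold.
\begin{itemize}
\item $g(X_m(K))\geq1$.
\item $g(X_m(K))=1$ exactly when $(K,m)=(U,\pm1)$.
\item $g(X_m(K))=2$ exactly when $(K,m)$ is $(T_{2,3},5)$, $(-T_{2,3},-5)$, or $(U,m)$ with $m\neq\pm1$.
\end{itemize}
\end{theorem}

In \cite{Tak26}, the upper bounds are proved by drawing trisection diagrams, standardizing pairs of curve systems through sequences of pictures, and identifying the $4$-manifolds by the algorithm of Kim and Miller~\cite{KM20} and Kirby calculus.
The lower bounds are proved by enumerating the possible parameters of a trisection and then quoting the surgery theorems of Gordon and Luecke~\cite{GL89}, of Kronheimer, Mrowka, Ozsv\'ath, and Szab\'o~\cite{KMOS07}, and of Tange~\cite{Tan09}.

For the upper bounds, we start from the handles instead.
Proposition~\ref{prop:criterion} says that a link diagram on a planar surface gives a trisection whenever a matrix counting its crossings and twists is triangular with ones on the diagonal.
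All the upper bounds in Theorem~\ref{thm:main} then follow from the three matrices
\[
\begin{pmatrix}1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&|m|\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&1\end{pmatrix},
\]
and each $4$-manifold is recognized after at most one handle cancellation.
No trisection diagram has to be drawn.
The construction underlying the criterion is that of Gay and Kirby~\cite[Lemma~14]{GK16}, in the relative form given by Castro, Gay, and Pinz\'on-Caicedo~\cite{CGP18b}.
The latter authors also first obtained the bound $g(X_m(U))\leq2$, by another method~\cite[Section~5.1]{CGP18a}.

For the lower bounds, we follow \cite{Tak26} in passing to the open book on the boundary, but we replace the enumeration by the inequality $g\geq3p+b$, which is used for a different purpose in the proof of \cite[Theorem~1.10]{Tak26}.
We then prove the needed cases of the three surgery theorems by one short computation.
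Comparing correction terms with those of the unknot is the method of \cite{OS03}, \cite{KMOS07}, and \cite{Tan09}.
The idea of examining only a spin structure and its neighbor appears in the work of Lidman, Moore, and Vazquez~\cite{LMV19} and of Wu and Yang~\cite{WY19}.

We do not claim an elementary proof.
Theorem~\ref{thm:main} implies that each trace of the unknot detects the unknot, and we still depend on Floer homology for this.
The results on Dehn surgery that we quote are all stated in Theorem~\ref{thm:input}.
No result of \cite{Tak26} is assumed.

Section~\ref{sect:rel} recalls the definition of a relative trisection.
Sections~\ref{sect:lower} and~\ref{sect:upper} contain the lower and upper bounds, which are combined in Section~\ref{sect:proof}.

\subsection*{Notation and conventions}

Manifolds are smooth, compact, and oriented, and corners are rounded without comment.
The symbol $\cong$ means orientation-preservingly diffeomorphic, and $-Y$ is $Y$ with the opposite orientation.
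We put $I=[0,1]$, and $\Sigma_{g,b}$ is the connected surface of genus $g$ whose boundary consists of $b$ circles.
Since $X_{-m}(-K)\cong-X_m(K)$ and $g(-X)=g(X)$, we may replace $(K,m)$ by $(-K,-m)$ when convenient.

\section{Relative trisections}\label{sect:rel}

We use the definition in \cite{GK16} and \cite[Section~3]{CGP18a}.
Let $P=\Sigma_{p,b}$ with $b\geq1$, and let $k\geq2p+b-1$.
Divide the face $P\times I\times\{1\}$ of $P\times I\times I$ into two halves along $P\times\{1/2\}\times\{1\}$.
Divide the boundary of $\natural^{k-2p-b+1}(S^1\times D^3)$ by its standard Heegaard surface of genus $g-p$.
The boundary connected sum of these two $4$-manifolds, taken at points of the dividing surfaces, is the \textit{model sector} $Z\cong\natural^k(S^1\times D^3)$.
Let $Y^-$ and $Y^+$ be the two enlarged halves of the face, and let $Y^0$ be the remainder of $\partial Z$.

\begin{definition}
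A \textit{$(g,k;p,b)$-relative trisection} of a connected $4$-manifold $X$ with connected boundary is a decomposition $X=X_1\cup X_2\cup X_3$ with diffeomorphisms $X_i\to Z$ that carry $X_i\cap X_{i+1}$, $X_i\cap X_{i-1}$, and $X_i\cap\partial X$ to $Y^-$, $Y^+$, and $Y^0$, respectively.
The least $g$ for which one exists is the \textit{trisection genus} $g(X)$.
\end{definition}

The three copies of $Y^0$ fit together into an open book on $\partial X$ with page $P$.
The triple intersection is a surface $\Sigma\cong\Sigma_{g,b}$, and each double intersection is $\Sigma\times I$ with $g-p$ three-dimensional $2$-handles attached.
Inclusion--exclusion thus gives the known formula (see \cite{CO19})
\begin{equation}\label{eq:chi}
\chi(X)=3(1-k)-3(\chi(\Sigma)+g-p)+\chi(\Sigma)=g-3k+3p+2b-1.
\end{equation}

Our constructions will have $(g,k;p,b)=(n,b-1;0,b)$.
In this case, $Z$ is the boundary connected sum of $P\times I\times I$ and $n$ four-balls, each with a genus-$1$ splitting of its boundary.
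Equivalently, $Z$ is $P\times I\times I$ with the splitting of its face stabilized $n$ times.

Two systems of $n$ disjoint simple closed curves on $\Sigma_{n,b}$ are \textit{dual} if they can be numbered so that the $i$-th curve of one meets the $i$-th curve of the other transversely in one point, and there are no other intersections.
The $n$ pairs then have disjoint once-punctured tori as neighborhoods.
Hence the two compression bodies determined by dual systems form the $n$-fold stabilized splitting of $\Sigma_{0,b}\times I$.

\section{Lower bounds for trisection genus}\label{sect:lower}

We first determine the boundary of a trace of small trisection genus.

\begin{lemma}\label{lem:boundary}
We have $g(X_m(K))\geq1$, and equality forces $m=\pm1$.
If $g(X_m(K))\leq2$, then $S^3_m(K)\cong\pm S^3_m(U)$.
\end{lemma}

\begin{proof}
Take a $(g,k;p,b)$-relative trisection of $X_m(K)$.
From $\chi(X_m(K))=2$, the formula~\eqref{eq:chi}, and $k\geq2p+b-1$, we get
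\[
g=3k-3p-2b+3\geq3p+b\geq1.
\]
So the page is a disk if $g=1$, and a disk or an annulus if $g=2$.
An open book with disk pages gives $S^3=S^3_1(U)$.
An open book with annular pages has a power of the core Dehn twist as its monodromy, and gives $S^3_r(U)$ for some $r\in\ZZ$.
Since $H_1(S^3_m(K))=\ZZ/m\ZZ$, we have $m=\pm1$ in the first case and $r=\pm m$ in the second.
Finally, $S^3_{-m}(U)\cong-S^3_m(U)$.
\end{proof}

Recall from \cite{OS03} that a rational homology sphere $Y$ has one rational number, called a correction term, for each of its $|H_1(Y)|$ spin$^c$ structures.
This collection of numbers is an invariant of the oriented manifold, and reversing the orientation changes all their signs.
We use the following published results.

\begin{theorem}\label{thm:input}
Let $K$ be a knot in $S^3$, and let $m$ be a positive integer.
\begin{enumerate}
\item[(a)] If $S^3_0(K)\cong S^1\times S^2$, then $K=U$.
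\item[(b)] Suppose that $S^3_m(K)$ is $S^3$ or a lens space.
There are integers $t_0,t_1,\ldots\geq0$ with $t_i-t_{i+1}\in\{0,1\}$ such that the correction terms of $S^3_m(K)$ are
\[
d_i=\frac{m-1}{4}-\frac{i(m-i)}{m}-2t_{\min\{i,m-i\}}\qquad(0\leq i<m).
\]
Moreover, $t_i=0$ if and only if $i$ is at least the Seifert genus of $K$.
\item[(c)] If $K$ has Seifert genus $1$ and $S^3_m(K)$ is a lens space, then $K=T_{2,3}$.
\end{enumerate}
\end{theorem}

Part~(a) is Gabai's Property~R~\cite{Gab87}, and part~(c) is due to Goda and Teragaito~\cite[Theorem~1.3]{GT00}.
In part~(b), the $t_i$ are the torsion coefficients of the Alexander polynomial.
The statement comes from the work of Ozsv\'ath and Szab\'o~\cite{OS03,OS04,OS05}.
See \cite[Section~2]{Gre15} for this formulation, and \cite[Proposition~4.8]{OS03} for the values for the unknot.

The next proposition is known (\cite{Gab87}, \cite{GL89}, \cite{KMOS07}, \cite{Tan09}).
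We deduce it directly from Theorem~\ref{thm:input}.

\begin{proposition}\label{prop:surgery}
If $S^3_m(K)\cong\pm S^3_m(U)$ and $K\neq U$, then $(K,m)$ is $(T_{2,3},5)$ or $(-T_{2,3},-5)$.
\end{proposition}

\begin{proof}
By (a), we have $m\neq0$, and after mirroring we may assume $m>0$.
We use the notation of (b).
Since $K\neq U$, we have $t_0>0$, so every $d_i$ is less than $(m-1)/4$.
But $(m-1)/4$ is a correction term of $S^3_m(U)$.
Thus $S^3_m(K)\not\cong S^3_m(U)$.
It follows that $S^3_m(K)\cong-S^3_m(U)$, and also that $m\geq3$, because $S^3$ and $\RR P^3$ admit orientation-reversing diffeomorphisms.

The correction terms of $-S^3_m(U)$ are $-(m-1)/4+j(m-j)/m$ for $0\leq j<m$.
Hence the numbers
\[
e_i:=m\Bigl(d_i+\frac{m-1}{4}\Bigr)=\frac{m(m-1)}{2}-i(m-i)-2m\,t_{\min\{i,m-i\}}
\]
are a rearrangement of the numbers $j(m-j)$.
In particular, exactly one $e_i$ is zero, and the others are at least $m-1\geq2$.
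As $e_i=e_{m-i}$ for $0<i<m$, the zero occurs at $i=0$ or at $i=m/2$.
For $0\leq i\leq m/2-1$, we have
\[
e_{i+1}-e_i=2m(t_i-t_{i+1})-(m-2i-1).
\]
If $e_{m/2}=0$, this makes $e_{m/2-1}$ equal to $1$ or $1-2m$, and both are impossible.
So $e_0=0$, which means $t_0=(m-1)/4$.
Since $e_1>0$, the same formula gives $t_1=t_0-1$ and $e_1=m+1$.
Therefore $j(m-j)=m+1$ for some $0<j<m$, that is,
\[
(j-1)(m-j-1)=2.
\]
The two factors are $1$ and $2$, so $m=5$, $t_0=1$, and $t_1=0$.
Thus $K$ has Seifert genus $1$, and $K=T_{2,3}$ by (c).
\end{proof}

\section{Determining the trisection genus of knot traces}\label{sect:upper}

Let $P\subset\RR^2$ be a disk with $b-1$ holes, and put $M=P\times I\subset\RR^3$.
For a framed link $L=L_1\cup\cdots\cup L_n$ in the interior of $M$, let $X(P,L)$ be $M\times I$ with $2$-handles attached along $L\times\{1\}$.
Its Kirby diagram consists of $L$ and one dotted circle through each hole of $P$.

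We call a diagram of $L$ on $P$ a \textit{bridge diagram} if each $L_i$ is drawn as a union of two embedded arcs $o_i$ and $u_i$ with the same endpoints, and at every crossing some $o_j$ passes over some $u_i$.
Write the framing of $L_i$ as its blackboard framing plus $f_i$.
The \textit{crossing matrix} $A=(a_{ij})$ is defined by
\[
a_{ij}=\#\{\text{crossings of $o_j$ over $u_i$}\}+
\begin{cases}|f_i|&\text{if $i=j$},\\0&\text{if $i\neq j$}.\end{cases}
\]

\begin{proposition}\label{prop:criterion}
Suppose that $L$ has a bridge diagram whose crossing matrix, after permuting rows and columns, is lower triangular with ones on the diagonal.
Then $X(P,L)$ admits an $(n,b-1;0,b)$-relative trisection.
\end{proposition}

\begin{proof}
\textit{The curves.}
Draw the diagram on $P\times\{1/2\}$, and push the interior of each $u_i$ straight down into $P\times(0,1/2)$.
Let $C_\beta$ be the union of $P\times[1/2,1]$ and thin neighborhoods of these $n$ disjoint arcs, and let $C_\alpha$ be the closure of $M-C_\beta$.
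Then $\Sigma=C_\alpha\cap C_\beta\cong\Sigma_{n,b}$ is $P$ with $n$ tubes attached from below.
Define curves on $\Sigma$ as follows.
\begin{itemize}
\item $\beta_i$ is a meridian of the $i$-th tube.
\item $\alpha_i$ follows $u_i$ in $P\times\{1/2\}$ and returns along the top of the $i$-th tube. It bounds the vertical disk in $C_\alpha$ swept out by $u_i$.
\item $\gamma_i$ follows $o_i$ in $P\times\{1/2\}$ and returns along the bottom of the $i$-th tube. It is then given $|f_i|$ Dehn twists along $\beta_i$.
\end{itemize}
Before the twists, $\gamma$ with its surface framing is the link $L$ with its blackboard framing.
A twist along $\beta_i$ preserves the link type and changes the $i$-th framing by $\pm1$.
We choose the directions of the twists so that $\gamma$ is the framed link $L$.
By construction, $\alpha$ and $\beta$ determine the compression bodies $C_\alpha$ and $C_\beta$, both $\alpha$ and $\gamma$ are dual to $\beta$, and $|\alpha_i\cap\gamma_j|=a_{ij}$.

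We claim that slides also make $\gamma$ dual to $\alpha$.
For this paragraph only, renumber the two systems so that $A$ is lower triangular with ones on the diagonal.
Then $\gamma_n$ meets $\alpha_n$ once and misses the other $\alpha_i$.
Slide the other $\gamma_j$ over $\gamma_n$ along arcs of $\alpha_n$ until they miss $\alpha_n$.
This does not change their intersections with $\alpha_1,\ldots,\alpha_{n-1}$.
Repeating with $\gamma_{n-1},\ldots,\gamma_2$ proves the claim.

\textit{The sectors.}
Since $\gamma$ is dual to $\beta$, we can write $C_\beta=(P\times I)\natural N_1\natural\cdots\natural N_n$, where $N_i$ is a solid torus with meridian $\beta_i$ and longitude $\gamma_i$.
We may take $L_i$ to be the core of $N_i$, framed by $\gamma_i$.
Surgery on $L$ then turns $C_\beta$ into the compression body $C_\gamma$ determined by $\gamma$, and turns $M$ into $M'=C_\alpha\cup_\Sigma C_\gamma$.
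Inserting collars, write $X(P,L)$ as the union of $M\times[0,2]$, the $2$-handles, and $M'\times[2,3]$.
Put
\begin{align*}
X_1&=M\times[0,1],\\
X_2&=(C_\beta\times[1,2])\cup(\text{$2$-handles}),\\
X_3&=(C_\alpha\times[1,2])\cup(M'\times[2,3]).
\end{align*}
The double intersections are $C_\alpha\times\{1\}$, $C_\beta\times\{1\}$, and $(\Sigma\times[1,2])\cup(C_\gamma\times\{2\})$, the last of which is a copy of $C_\gamma$.
They meet along $\Sigma\times\{1\}$.

The piece $X_1$ is $M\times I$ with its face split as $C_\alpha\cup C_\beta$.
After absorbing the collar $C_\alpha\times[1,2]$, the piece $X_3$ is $M'\times I$ with its face split as $C_\alpha\cup C_\gamma$.
Both splittings are given by dual systems, so $X_1$ and $X_3$ are model sectors.
Finally, $X_2$ is the boundary connected sum of $P\times I\times[1,2]$ and the manifolds
\[
B_i=(N_i\times[1,2])\cup(\text{the $i$-th $2$-handle}).
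\]
The $2$-handle is attached along the core of $N_i\times\{2\}$, so $B_i$ is a $4$-ball.
The torus $\partial N_i\times\{1\}$ splits $\partial B_i$ into two solid tori, with meridians $\beta_i$ and $\gamma_i$.
Hence $X_2$ is a model sector as well.
\end{proof}

\subsection{Unknot}

\begin{proposition}\label{prop:unknot}
We have $g(X_{\pm1}(U))\leq1$, and $g(X_m(U))\leq2$ for all $m\in\ZZ$.
\end{proposition}

\begin{proof}
Let $P$ be a disk and $L$ a circle without crossings, with framing $\pm1$.
Then $X(P,L)=X_{\pm1}(U)$ and $A=(1)$, so Proposition~\ref{prop:criterion} gives the first bound.

Next, let $P$ be an annulus and $L_1=o_1\cup u_1$ its core, with framing $0$.
Let $L_2$ be a small circle around one endpoint of $u_1$ that passes over $u_1$ and under $o_1$, with framing $m$.
This is a bridge diagram with
\[
A=\begin{pmatrix}0&1\\1&|m|\end{pmatrix},
\]
and Proposition~\ref{prop:criterion} applies after exchanging the columns.
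The curve $L_1$ runs once over the $1$-handle, and $L_2$ does not run over it.
Cancelling $L_1$ against the $1$-handle leaves the $m$-framed unknot $L_2$, so $X(P,L)\cong X_m(U)$.
\end{proof}

\subsection{Trefoil knots}

\begin{proposition}\label{prop:trefoil}
We have $g(X_5(T_{2,3}))=g(X_{-5}(-T_{2,3}))\leq2$.
\end{proposition}

\begin{proof}
Let $P$ be an annulus, and let $L_1$ be a circle without crossings parallel to the inner boundary.
Outside $L_1$, draw the closure $L_2$ of the positive $2$-braid $\sigma_1$ around the hole, and let $u_2$ be a short arc through the lower strand of its crossing.
Give both components framing $+1$.
Then $L_1$ has no crossings and $f_1=1$, while $L_2$ has one crossing and $f_2=0$.
Thus $A$ is the identity matrix, and $g(X(P,L))\leq2$ by Proposition~\ref{prop:criterion}.

In the Kirby diagram, $L_1$ is a $+1$-framed meridian of the dotted circle, and $L_2$ passes through the dotted circle twice in the same direction.
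Slide both strands over $L_1$, and cancel $L_1$ against the $1$-handle (see \cite[Section~5.4]{GS99}).
This puts one right-handed full twist into the two strands, so $L_2$ becomes the closure of $\sigma_1^3$, which is $T_{2,3}$.
Since $L_1$ and $L_2$ have linking number $0$, the new framing is $1+2^2\cdot1=5$.
Hence $X(P,L)\cong X_5(T_{2,3})$.
The statement for $-T_{2,3}$ follows by mirroring.
\end{proof}

\section{Proof of the main result}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is part of Lemma~\ref{lem:boundary}.
If $g(X_m(K))\leq2$, then Lemma~\ref{lem:boundary} and Proposition~\ref{prop:surgery} show that $K=U$ or that $(K,m)$ is $(T_{2,3},5)$ or $(-T_{2,3},-5)$.
Conversely, all these traces have genus at most $2$ by Propositions~\ref{prop:unknot} and~\ref{prop:trefoil}.
Among them, genus $1$ requires $m=\pm1$ by Lemma~\ref{lem:boundary}, and $X_{\pm1}(U)$ does have genus $1$ by Proposition~\ref{prop:unknot}.
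The others therefore have genus exactly $2$.
\end{proof}

\begin{remark}
Combining the two annular diagrams also recovers \cite[Theorem~1.4]{Tak26}, which says that $g(X_m(T_{p,p+1}))=3$ for $p\geq2$ and $(p,m)\neq(2,5)$.
In the proof of Proposition~\ref{prop:trefoil}, replace $L_2$ by the closure of $\sigma_1\cdots\sigma_{p-1}$ with framing $m-p^2$, drawn as a spiral $o_2$ and a radial arc $u_2$.
Add a small $0$-framed circle $L_3$ around the outer endpoint of $u_2$, passing over $u_2$ and under $o_2$.
Make a new hole in $P$ inside $L_3$, in the outermost region of the diagram of $L_1\cup L_2$.
The rows of $A$ are $(1,0,0)$, $(0,a_{22},1)$, and $(0,1,0)$, so Proposition~\ref{prop:criterion} applies after exchanging the last two.
Only $L_3$ runs over the new $1$-handle, and it cancels that handle.
Cancelling $L_1$ as before adds a full twist to $L_2$ and $p^2$ to its framing, and leaves $X_m(T_{p,p+1})$.
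Thus $g(X_m(T_{p,p+1}))\leq3$, and Theorem~\ref{thm:main} gives the lower bound.
\end{remark}

\end{document}
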